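\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\setlist{itemsep=1pt,topsep=3pt}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\pout}{\phi_{\mathrm{out}}}
\newcommand{\PP}{\mathbf P}
\newcommand{\LL}{\mathbf L}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\one}{\mathbf 1}
\newcommand{\EE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\rcp}{\mathrm{rcp}}
\newcommand{\Pk}{\mathrm{Peak}}
\newcommand{\Maj}{\mathrm{Maj}}
\newcommand{\algbox}[2]{\begin{center}\begin{tabular}{|p{0.95\textwidth}|}\hline #1\\\hline #2\\\hline\end{tabular}\end{center}}

\title{Robust Clustering Oracles and Local Reconstruction\\ without the Logarithmic Gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

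\begin{document}
\maketitle

\begin{abstract}
We study sublinear-time access to the clusters of a bounded-degree graph after an adversary has edited an $\eps$ fraction of its edges. Peng (SODA 2020) gave a robust clustering oracle and a local reconstructor for this setting. Both lose a factor $\log n$ in conductance, and he asked whether the loss can be avoided. We remove it from both.

Suppose that the original graph has $k$ clusters, of arbitrary sizes, with inner conductance $\phi$ and outer conductance $\pout\le c\phi^2$, where $c$ is an absolute constant. Our oracle misclassifies an $O(\eps/\phi+\pout/\phi^2)$ fraction of the vertices, and its preprocessing and query times are $n^{1/2+O(\pout/\phi^2)}\poly(k\log n/(\phi\eps))$. For constant $\phi$, the error and the exponent $O(\pout)$ are optimal up to constant factors. The oracle also tolerates edits between clusters. Without noise it recovers every cluster up to an $O(\pout/\phi^2)$ fraction, which removes the $\log k$ loss and the exponential preprocessing of Gluch et al.\ (SODA 2021). Our reconstructor runs in time about $n^{1/2+O(\delta)}$ and outputs a disjoint union of at most $k$ graphs of conductance $\Omega(\delta\phi^2)$. This is new already for $k=1$.

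The main tool is a spectral embedding that is robust to noise. We obtain it by locally computing a maximal matching among the random walks that get trapped, and killing the walk at a small rate on the matched vertices.
\end{abstract}

\section{Introduction}
A clustering oracle reports the cluster of any given vertex after reading only a small part of the graph. Real networks rarely satisfy a clean clustering assumption, so one wants oracles that keep working when a constant fraction of the edges has been corrupted. One may also want to undo the damage. A local reconstructor does so by giving query access to a nearby graph that has the desired structure.

Peng~\cite{Pen20} gave $\tilde O(\sqrt n)$-time algorithms for both tasks, extending the work of Kale, Peres and Seshadhri~\cite{KPS13} on noisy expanders. His oracle needs the outer conductance of the clusters to be smaller than their inner conductance by a factor $\log n$, and his reconstructor loses a factor $\log n$ in inner conductance. For graphs without noise, such gaps have been removed by spectral methods~\cite{CKKMP18,GKLMS21}. These methods need a gap after the $k$-th eigenvalue, which a handful of edits can destroy. Peng asked whether the two logarithmic factors can be removed in the presence of noise, and pointed out that for reconstruction this is open even for a single expander. In this work we answer both questions positively.

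\subsection{Basic Definitions}
\paragraph{Conductance based clustering.}
Let $G=(V,E)$ have $n$ vertices and maximum degree at most $d\ge3$. The \emph{outer conductance} of $S\subseteq V$ is $\phi_G(S)=|E(S,V\setminus S)|/(d|S|)$, with $\phi_G(\emptyset)=0$. The conductance of $G$ is $\phi(G)=\min_{0<|S|\le n/2}\phi_G(S)$, and it is $1$ if $n\le1$. The \emph{inner conductance} of $S$ is $\phi(G[S])$.

\begin{definition}
A \emph{$(k,\phi,\pout)$-clustering} of $G$ is a partition of $V$ into sets $C_1,\dots,C_k$, some possibly empty, with $\phi(G[C_i])\ge\phi$ and $\phi_G(C_i)\le\pout$ for all $i$. A graph that has one is \emph{$(k,\phi,\pout)$-clusterable}.
\end{definition}

\paragraph{Noisy clusterable graphs.} We use two noise models. The second is the one of~\cite{Pen20}.
\begin{definition}
Let $G^*$ have the $(k,\phi,\pout)$-clustering $C_1,\dots,C_k$. A graph $G$ of maximum degree at most $d$ is \emph{$\eps$-close} to $G^*$ if it arises from $G^*$ by at most $\eps dn$ edge insertions and deletions. It is an \emph{$\eps$-perturbation} of $G^*$ if, moreover, each edited edge lies inside a cluster.
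\end{definition}

\subsection{Problem Formalizations and Main Results}
Our algorithms query the adjacency lists of $G$ and have random access to a read-only random tape. Each answer is a function of $G$, the parameters and the tape. Thus the answers are consistent and do not depend on the order of the queries. We count arithmetic operations, and take eigendecompositions to cost polynomial time.

\paragraph{Robust clustering oracle.}
On query $x$, an oracle returns an index in $[k]$ or declares $x$ an outlier. This answers the \textsc{WhichCluster}, \textsc{IsOutlier} and \textsc{SameCluster} queries of~\cite{Pen20}. Let $P_j$ be the set of vertices with answer $j$. The \emph{error} of the oracle is $\min_\pi\sum_i|C_i\triangle P_{\pi(i)}|$, where $\pi$ ranges over the permutations of $[k]$. It is also an upper bound on the number of outliers.

\begin{theorem}[Robust Clustering Oracle]\label{thm:oracle}
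There is an absolute constant $c>0$ and an oracle that, given $n,d,k$, parameters $\phi,\eps\in(0,1)$ and $\delta\in(0,c]$, has preprocessing and query time
\[
n^{1/2+O(\delta)}\cdot\poly\Bigl(\frac{dk\log n}{\phi\eps}\Bigr)
\]
and satisfies the following with probability at least $1-1/n$.
\begin{enumerate}
\item If $G$ is an $\eps$-perturbation of a $(k,\phi,\pout)$-clusterable graph and $\pout\le\delta\phi^2$, then the error is $O(\eps/\phi+\pout/\phi^2)\,n$.
\item If $G$ is $\eps$-close to a $(k,\phi,\pout)$-clusterable graph, then the error is $O\bigl((\eps+\pout)/(\delta\phi^2)\bigr)\,n$.
\item If $G$ itself has a $(k,\phi,\pout)$-clustering with $\pout\le\delta\phi^2$, and all nonempty clusters have at least $\eps n/k$ vertices, then for some $\pi$ and \emph{every} $i$ we have $|C_i\triangle P_{\pi(i)}|=O(\pout/\phi^2+\eps)|C_i|$.
\end{enumerate}
\end{theorem}

The oracle of~\cite{Pen20} requires $\pout=O(\eps\phi/(k^3\log n))$ and has error $O(k\sqrt{\eps/\phi})\,n$. In that regime we may take $\delta=O(1/\log n)$, so Item~1 keeps the $\tilde O(\sqrt n)$ running time and lowers the error to $O(\eps/\phi)\,n$. More importantly, Item~1 allows $\pout$ to be a constant that depends on neither $n$ nor $k$. Item~2 drops the restriction on where the adversary may edit.

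Item~3 improves on the oracles for graphs without noise. For clusters of comparable sizes, Gluch, Kapralov, Lattanzi, Mousavifar and Sohler~\cite{GKLMS21} misclassify an $O(\pout\log k/\phi^3)$ fraction of each cluster, with preprocessing time exponential in $k$. Shen and Peng~\cite{SP23} have polynomial preprocessing but misclassify a $\poly(k)(\pout/\phi^2)^{1/3}$ fraction. Taking $\eps$ of order $\pout$ in Item~3 gives the fraction $O(\pout/\phi^2)$ with polynomial preprocessing.

At the cost of a factor that does not depend on $n$, we also obtain the right dependence on $\phi$.

\begin{theorem}[Optimal Error]\label{thm:optimal}
In Item~1 of Theorem~\ref{thm:oracle}, the error can be lowered to $O((\eps+\pout)/\phi)\,n$ by multiplying the running time by $d^{O(k/\eps^3)}$.

Conversely, let $d$ be at least a suitable constant, $\max\{\eps,\pout\}\le\phi\le1/(2d)$, and $n$ large. Then some graph is an $\eps$-perturbation of a $(2,\phi,\pout)$-clusterable graph with respect to two different clusterings, and every output has error $\Omega((\eps+\pout)/\phi)\,n$ against one of them.
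\end{theorem}

\paragraph{Local reconstructor of graph cluster structure.}
A local reconstructor returns, on query $x$, the neighbors of $x$ in a graph $G'$ that is clusterable and close to $G$. In the next theorem the hidden constants may depend on $d$.

\begin{theorem}[Local Reconstructor of Cluster Structure]\label{thm:rec}
Let $\delta\in(0,c]$, let $n$ be large, and let $\eps\phi/k\ge n^{-1/10}$. There is a local reconstructor with the running time of Theorem~\ref{thm:oracle} such that, under the hypothesis of Item~1 or Item~2, the following hold with probability at least $1-1/n$.
\begin{enumerate}
\item $G'$ has maximum degree at most $d+32$ and is a disjoint union of at most $k$ graphs, each of conductance $\Omega(\delta\phi^2)$.
\item The number of edited edges is at most a constant times the error bound of that item.
\end{enumerate}
\end{theorem}

In comparison, the reconstructor of~\cite{Pen20} makes $O(k\sqrt{\eps/\phi})\,n$ edits and yields a $(k,\Omega(\eps\phi/(k^4\log n)),1)$-clusterable graph of degree at most $d+16$. For $k=1$, the reconstructor of~\cite{KPS13} makes $O(\eps n/\phi)$ edits (as corrected in~\cite{Pen20}) and yields conductance $\Omega(\phi^2/\log n)$. With the same number of edits, ours yields conductance $\Omega(\delta\phi^2)$.

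\paragraph{Robust spectral embedding.}
All our algorithms rest on the next theorem. Let $\LL=I-\PP$, where $\PP$ is the lazy random walk matrix of $G$ (see Section~\ref{sec:prelim}).

\begin{theorem}[Robust Spectral Embedding]\label{thm:embed}
Let $\phi,\xi\in(0,1)$ and $0<p\le\phi^2/2$. There is a number $K=n^{O(p/\phi^2)}\poly(d\log n/(p\xi))$ with $K\ge(\log n)/\xi$, and an algorithm with preprocessing and query time $\sqrt n\,\poly(K)$, that gives access to a potential $v:V\to[0,1]$ and to vectors $\psi(x)$, $x\in V$, of dimension $\poly(K)$. With high probability, the matrix $\Psi$ with rows $\psi(x)^\top$ satisfies
\begin{enumerate}[label=\textup{(E\arabic*)},leftmargin=3.5em]
\item $\|\Psi\|\le1$, and $\|\psi(x)\|^2\le K^3/n$ for all $x$;
\item $\Psi^\top\LL\Psi\preceq3pI$;
\item $I-\Psi\Psi^\top\preceq\xi I+\frac{C_0}{p}(\LL+\diag(v))$, where $C_0=10^4$.
\end{enumerate}
Moreover, fix any disjoint sets $D_i$ with $|D_i|\ge\xi n$ and $\phi(G[D_i])\ge\phi/2$, and let $B_0=V\setminus\bigcup_iD_i$. Then with high probability
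\begin{enumerate}[label=\textup{(E\arabic*)},leftmargin=3.5em,start=4]
\item $\sum_xv(x)\le p\,(16|B_0|+\xi n)$.
\end{enumerate}
\end{theorem}

Thus $\Psi\Psi^\top$ behaves like a projection onto smooth functions. It nearly fixes the indicator of every set that has small outer conductance and carries little potential. The total potential is proportional to the amount of noise.

\subsection{Our Techniques}
When $\pout$ is a constant, a walk of logarithmic length forgets its cluster, except for a bias of order $n^{-O(\pout/\phi^2)}$. Spectral oracles amplify this bias. The adversary can drown it by creating \emph{traps}, that is, small sets of low conductance. There may be traps of all sizes, and recognizing a large one costs almost $\sqrt n$ queries. So we cannot afford to test for traps along each of the $\sqrt n$ walks of a collision estimate.

We use three observations. First, whether a \emph{walk} is trapped can be decided from its two ends and its midpoint, by checking if they are unusually likely to be connected. Second, almost every trapped walk spends a constant fraction of its time in the noisy part. Hence a \emph{maximal matching} among trapped walks gives a constant-factor approximation to the problem of hitting them all, although the walks have logarithmic length. Such a matching can be computed locally~\cite{YYI12}. Third, for a typical pair of vertices only a few of the $\sqrt n$ walks collide, and only these walks need to be checked against the matching. The nested costs therefore add rather than multiply.

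We kill the walk on the matched vertices at a rate proportional to $\delta\phi^2$. This is why the exponent in Item~1 does not depend on $\eps$. The killed walk is close to a matrix with small entries, which can be learned by sampling.

To find the clusters, we erode the weights of the embedded points along the large directions of their second moment. Most clusters become visible at some time during this process. We then combine the candidates by a tree of majority votes along short walks. The votes keep errors from accumulating, and this removes the dependence on $k$. For reconstruction, (E3) shows that every non-expanding set meets a small marked set, and we add an expander on a random enlargement of that set.

Several ingredients come from earlier work. Reduced collision probabilities, the chain induced on the good vertices, and repair by an explicit expander are from~\cite{KPS13,Pen20}. Access to a spectral embedding through collisions is from~\cite{CKKMP18,GKLMS21}. The filter is standard in robust statistics~\cite{DK19}, and our erosion is a variant of the subspace filter of~\cite{DKKLT20}. Majority voting on expanders is studied in~\cite{CER14}. We also use rotation maps~\cite{RVW02}, the partition into connected pieces from~\cite{KRS15}, and cut improvement in the spirit of~\cite{AL08}.

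\subsection{Relation to Testing Graph Clusterability}
Our trade-off between time and conductance is the one known for testing expansion~\cite{KS11,NS10} and clusterability~\cite{CKKMP18}, where the earlier tester of~\cite{CPS15} lost a factor $\log n$. The growth of the exponent is necessary. Chiplunkar et al.~\cite{CKKMP18} show that $n^{1/2+\Omega(\pout)}$ queries are needed to distinguish an expander from a graph with a bisection of conductance $\pout$. Their instances with a sparse bisection are noisy double covers of a random regular graph. After doubling the degree bound, these are $O(\pout)$-perturbations of $(2,\Omega(1),\pout)$-clusterable graphs. An oracle with small constant error distinguishes the two cases, because a constant number of samples tests whether its output is a sparse balanced cut.

\subsection{Other Related Work}
For graphs without noise, Kapralov, Kochetkova and Wrzos-Kaminska~\cite{KKW26} improve the dependence of the query time on $k$, and Shen et al.~\cite{SZPH26} reduce the memory. We do not compete on either measure. Fichtenberger et al.~\cite{FKK25} lower the error using noisy labels. The oracle of~\cite{SP23} tolerates a few random deletions. Logarithmic gaps also appear in the recent testers for a large induced expander~\cite{PS26} and for near-bipartiteness~\cite{Yos26}. Our theorems do not cover those problems.

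\paragraph{Organization of the paper.}
Section~\ref{sec:prelim} collects tools. Sections~\ref{sec:oracle} and~\ref{sec:rec} derive Theorems~\ref{thm:oracle} and~\ref{thm:rec} from Theorem~\ref{thm:embed}, which is proved in Section~\ref{sec:embed}. Section~\ref{sec:concl} lists what remains open, and Appendix~\ref{sec:optimal} proves Theorem~\ref{thm:optimal}.

\section{Preliminaries}\label{sec:prelim}
We write $\|\cdot\|$ for the Euclidean and operator norms, and $f(S)=\sum_{x\in S}f(x)$.

\paragraph{Random walks.}
The lazy walk moves along each incident edge with probability $1/(2d)$ and otherwise stays put. Its matrix $\PP$ is symmetric, $0\preceq\LL\preceq I$, and $f^\top\LL f=\frac1{2d}\sum_{xy\in E}(f(x)-f(y))^2$. For $r\ge1$,
\begin{equation}\label{eq:walk}
\sum_{x\in C}\PP^r(x,V\setminus C)\le\frac r2\,\phi_G(C)|C|,\qquad (\PP^rf)^\top\LL\,\PP^rf\le\frac{\|f\|^2}{2r}.
\end{equation}
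The first bound counts outward crossings under the uniform measure. The second holds because $\mu(1-\mu)^{2r}\le1/(2r)$ on $[0,1]$. Put $g=\phi^2/16$. If the sets $D_i$ are disjoint and $\phi(G[D_i])\ge\phi/2$, then Cheeger's inequality gives
\begin{equation}\label{eq:cheeger}
g\sum_i\sum_{x\in D_i}\Bigl(f(x)-\frac{f(D_i)}{|D_i|}\Bigr)^2\le\frac1{2d}\sum_i\sum_{xy\in E(G[D_i])}(f(x)-f(y))^2\le f^\top\LL f.
\end{equation}

\paragraph{Cores.} The following pruning lemma is standard; compare~\cite{Pen20}.
\begin{lemma}\label{lem:prune}
If $\phi(G^*[C])\ge\phi$ and $G[C]$ differs from $G^*[C]$ in $m$ edges, then some $D\subseteq C$ satisfies $\phi(G[D])\ge\phi/2$ and $|C\setminus D|\le40m/(\phi d)$.
\end{lemma}
\begin{proof}
Start with $D=C$. While $|C\setminus D|\le|C|/4$ and some $M\subset D$ has $|M|\le|D|/2$ and $|E(M,D\setminus M)|<\phi d|M|/2$, remove $M$ from $D$. At the end, $A=C\setminus D$ has $|A|\le5|C|/8$. There are at most $\phi d|A|/2$ edges between $A$ and $D$ in $G$, and at least $\frac35\phi d|A|$ in $G^*$. So $|A|\le10m/(\phi d)$. If $|A|\le|C|/4$ we are done, and otherwise $D=\emptyset$ works.
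\end{proof}

\paragraph{Estimation by sampling.}
``With high probability'' means with failure probability at most $(nK)^{-a}$, for any desired constant $a$. Suppose that $F(x)$ has dimension $\poly(K)$ and that we can draw an unbiased sample of it with norm at most $\poly(K)/n$. By Hoeffding's inequality, $\poly(K)$ random vertices estimate $\sum_xF(x)$ to within $1/\poly(K)$ with high probability. Each estimate uses a fresh part of the tape. Only $\poly(nK)$ estimates are ever defined, so we assume that all of them succeed. Estimates of symmetric matrices are symmetric.

\paragraph{The filter.}
The procedure $\textsc{Filter}(w_0,z,\theta)$ takes weights $w_0:V\to[0,1]$, vectors $z(x)$ with $\|z(x)\|^2\le K^4/n$, and a constant $\theta>0$. It starts with $w=w_0$. In each step it computes an estimate $\hat\Sigma$ of $\sum_xw(x)z(x)z(x)^\top$ to within $\theta$. If $\hat\Sigma\preceq4\theta I$, it returns $w$. Otherwise it takes a top unit eigenvector $y$ of $\hat\Sigma$ and multiplies each $w(x)$ by $1-\frac n{K^4}\langle y,z(x)\rangle^2$. The weights are stored implicitly, as the list of the vectors $y$.

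\begin{lemma}\label{lem:filter}
The filter stops after $O(K^4/\theta)$ steps, with $\sum_xw(x)z(x)z(x)^\top\preceq5\theta I$. If a set $A$ satisfies $\sum_{x\in A}z(x)z(x)^\top\preceq\theta I$, then $w_0(V)-w(V)\le\frac32w_0(V\setminus A)$.
\end{lemma}
\begin{proof}
Each step removes weight at least $3\theta n/K^4$, of which at most $\theta n/K^4$ comes from $A$.
\end{proof}

\section{Robust Clustering Oracle}\label{sec:oracle}
Let $\sigma$ be a sufficiently small absolute constant, and let $c=\sigma^4$. We may assume $\delta\ge c/\log n$, since raising $\delta$ to this value costs only a constant factor in time. Set
\[
\beta=\sigma^{1/4},\quad\lambda=\delta\phi^2,\quad p=\lambda/\sigma^2,\quad\gamma=\eps/k,\quad\xi=\sigma^2\gamma^2,\quad r=\lceil24/g\rceil .
\]
We apply Theorem~\ref{thm:embed} with these $p$ and $\xi$. Note that $p\le\sigma^2\phi^2$ and $r\lambda=O(\sigma^4)$. Bounds such as $O(\beta)$ and $O(\sigma^2)$ hide no dependence on $\sigma$.

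A \emph{fractional set} is a function $T:V\to[0,1]$. The first subroutine turns a proposed center $u$ into a fractional set.

\algbox{\textsc{Certify}$(u)$}{
\begin{enumerate}
\item If $\|u\|^2>2/(\gamma n)$, reject. Let $T_0=\{x:\langle\psi(x),u\rangle\ge\|u\|^2/2\}$.
\item Let $T=\textsc{Filter}(\one_{T_0},\psi-u,\sqrt\beta)$.
\item Estimate $T(V)\|u\|^2$ to within $\beta$. Accept $T$ if the estimate is at least $1-\beta^{1/4}$.
\end{enumerate}}

A \emph{random labeling} $\ell$ is a randomized procedure that, given $x$, returns a label or the symbol $\bot$. Different calls use independent randomness. To evaluate $\Maj(\ell)$ at $x$, run three independent $r$-step walks from $x$ and call $\ell$ at their endpoints. Return the value that occurs at least twice, or $\bot$ if there is none.

\algbox{\textsc{Merge}$(T_1,\dots,T_N)$}{
\begin{enumerate}
\item Build a balanced binary tree with leaves $1,\dots,N$ from left to right. The labeling at leaf $j$ returns $j$ with probability $T_j(x)$, and $\bot$ otherwise.
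\item The labeling at an inner node is $\Maj(\ell')$. Here $\ell'$ calls the left child and, if the answer is $\bot$, calls the right child instead.
\item Apply $\Maj$ another $\lceil\log_4(1/\xi)\rceil$ times to the labeling at the root, and output the result. If $N=0$, output the constant $\bot$.
\end{enumerate}}

\algbox{\textbf{The preprocessing phase:} \textsc{LearnClusters}}{
\begin{enumerate}
\item Build the embedding. Let $\mathcal T$ be an empty list.
\item Perform $1+\lceil\log_4(1/\gamma)\rceil$ rounds. A round begins by setting $\ell=\textsc{Merge}(\mathcal T)$ and $w(x)=\Pr[\ell(x)=\bot]$, and then repeats the following step.
\begin{enumerate}
\item Estimate $\Sigma=\sum_xw(x)\psi(x)\psi(x)^\top$ to within $\sigma$. Let $U$ project onto the eigenvectors of the estimate with eigenvalue at least $\beta$. If $U=0$, end the round.
\item For $\Theta(\log(nK)/\gamma)$ random vertices $x$, run $\textsc{Certify}(U\psi(x))$. Append the accepted sets to $\mathcal T$.
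\item Multiply each $w(x)$ by $1-\frac n{K^3}\|U\psi(x)\|^2$.
\end{enumerate}
\item Let $\ell=\textsc{Merge}(\mathcal T)$. Define $\ell_0(x)$ as the value returned by more than half of $\Theta(\log(nK))$ calls to $\ell(x)$, or $\bot$ if there is none. These calls use a part of the tape reserved for $x$.
\item Estimate the size of each label class of $\ell_0$ to within $\xi n$. Discard the labels whose estimate is below $\gamma n/2$. Of the rest, \emph{keep} the $k$ with the largest estimates (all, if there are fewer).
\end{enumerate}}

\algbox{\textbf{The query phase:} \textsc{WhichCluster}$(x)$}{If $\ell_0(x)$ is a kept label, return its rank among the kept labels. Otherwise return \textbf{Outlier}.}

The weights in Step~2 are implicit. A call to $\ell(x)$ gives an unbiased sample of $w(x)$, which is all that the estimates need.

\subsection{The Analysis of the Robust Clustering Oracle}
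Let $G$ be $\eps$-close to a graph with the clustering $C_1,\dots,C_k$. We will show that the error is $O(\EE)$, where
\[
\EE=\frac{\eps n}\phi+\frac1{\phi^2}\sum_i\phi_G(C_i)|C_i|+\sum_{i:\,\phi_G(C_i)>\lambda}|C_i| .
\]
This implies Item~1, since edits inside clusters do not change $\phi_G(C_i)$. It implies Item~2 since $\sum_i\phi_G(C_i)|C_i|\le(\pout+2\eps)n$.

\paragraph{Definition and properties of healthy clusters.}
Let $D_i\subseteq C_i$ be the cores given by Lemma~\ref{lem:prune}. Apply (E4) to the cores with at least $\gamma n$ vertices, so that $|B_0|\le41\eps n/\phi$. Call $i$ \emph{healthy} if
\[
\phi_G(C_i)\le\lambda,\qquad|D_i|\ge\gamma n,\qquad|C_i\setminus D_i|\le\sigma^2|C_i|,\qquad v(C_i)\le\sigma^2p|C_i| .
\]
Let $B$ be the complement of the union of the healthy cores. By (E4) and Markov's inequality,
\begin{equation}\label{eq:B}
|B|\le O(\eps n/\phi)+\sum_{i:\,\phi_G(C_i)>\lambda}|C_i|=O(\EE).
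\end{equation}
From now on $i$ ranges over healthy indices. Let $\mu_i$ be the mean of $\psi$ on $D_i$. By (E2) and~\eqref{eq:cheeger},
\begin{equation}\label{eq:noise}
\sum_i\sum_{x\in D_i}(\psi(x)-\mu_i)(\psi(x)-\mu_i)^\top\preceq\frac{3p}gI\preceq\sigma I .
\end{equation}
By (E3), $\one_{C_i}^\top(I-\Psi\Psi^\top)\one_{C_i}=O(\sigma^2)|C_i|$. Since $0\preceq I-\Psi\Psi^\top\preceq I$ and $|C_i\setminus D_i|\le\sigma^2|C_i|$, we get $\one_{D_i}^\top(I-\Psi\Psi^\top)\one_{D_i}\le\sigma|D_i|$. As $\Psi^\top\one_{D_i}=|D_i|\mu_i$, this gives
\begin{equation}\label{eq:signal}
1-\sigma\le|D_i|\,\|\mu_i\|^2\le1,\qquad\bigl\||D_i|\Psi\mu_i-\one_{D_i}\bigr\|^2\le\sigma|D_i| .
\end{equation}
Say that $T$ \emph{matches} $i$ if $\|T-\one_{D_i}\|_1\le|D_i|/200$, and \emph{misses} $i$ if $T(D_i)\le|D_i|/200$. A set matches at most one index.

\begin{lemma}\label{lem:cert}
Every accepted set matches or misses each $i$. If $\|u-\mu_i\|^2\le11\beta/|D_i|$, then $\textsc{Certify}(u)$ accepts a set that matches $i$.
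\end{lemma}
\begin{proof}
Suppose that $\|u-\mu_i\|^2\le\alpha/|D_i|$, where $\alpha\ge\sigma$ is small. By~\eqref{eq:signal} and (E1), $|D_i|\|u\|^2=1\pm O(\sqrt\alpha)$ and $\||D_i|\Psi u-\one_{D_i}\|^2\le4\alpha|D_i|$. The set $T_0$ is obtained by thresholding $|D_i|\Psi u$ at a value in $[1/3,2/3]$. Hence
\begin{equation}\label{eq:T0}
|T_0\triangle D_i|\le36\alpha|D_i| .
\end{equation}

For the second claim take $\alpha=11\beta$. By~\eqref{eq:noise}, $\sum_{x\in D_i}(\psi(x)-u)(\psi(x)-u)^\top\preceq(\sigma+\alpha)I\preceq\sqrt\beta I$. So the filter removes weight at most $\frac32|T_0\setminus D_i|=O(\beta)|D_i|$. Thus $T$ matches $i$, and it is accepted because $T(V)\|u\|^2\ge1-O(\sqrt\beta)$.

For the first claim, let $T$ be accepted with $a=T(D_i)>|D_i|/200$. Let $m$ be the mean of $\psi$ on $D_i$ with weights $T$. By Cauchy--Schwarz, Lemma~\ref{lem:filter} gives $\|m-u\|^2\le5\sqrt\beta/a$, and~\eqref{eq:noise} gives $\|m-\mu_i\|^2\le\sigma/a$. So~\eqref{eq:T0} holds with $\alpha=O(\sqrt\beta)$, and acceptance gives $T(V)\ge(1-O(\beta^{1/4}))|D_i|$. Since $T\le\one_{T_0}$, the set $T$ matches $i$.
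\end{proof}

\paragraph{Combining the accepted sets.}
Call $i$ \emph{found} if some set of $\mathcal T$ matches it. Let $a_i$ be the position of the first such set, and let $a_i=\bot$ if $i$ is not found. Put $e_i=|C_i\setminus D_i|+3r\phi_G(C_i)|C_i|$, and note that $e_i=O(\sigma^2)|C_i|$.

\begin{lemma}\label{lem:merge}
The labeling $\ell=\textsc{Merge}(\mathcal T)$ satisfies $\sum_{x\in C_i}\Pr[\ell(x)\ne a_i]\le\frac43e_i+\xi|C_i|\le\sigma|D_i|$. At the root of the tree, and after each later application of $\Maj$, this sum is at most $|D_i|/100$.
\end{lemma}
\begin{proof}
Consider any random labeling $\ell$ and any value $a$. Let $f(x)=\one_{C_i}(x)\Pr[\ell(x)\ne a]$, $F=f(V)$ and $h=\PP^rf$. Each of the three calls made by $\Maj(\ell)$ at $x$ differs from $a$ with probability at most $h(x)+\PP^r(x,V\setminus C_i)$. At least two must differ for the output to differ. So
\[
\Pr[\Maj(\ell)(x)\ne a]\le6h(x)^2+6\PP^r(x,V\setminus C_i).
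\]
By~\eqref{eq:walk}, \eqref{eq:cheeger} and $\|f\|^2\le F$, we have $\sum_{x\in D_i}h(x)^2\le F^2/|D_i|+F/48$. Summing over $D_i$, and counting each vertex of $C_i\setminus D_i$ as an error, we obtain
\begin{equation}\label{eq:contract}
F\le|D_i|/50\quad\Longrightarrow\quad\sum_{x\in C_i}\Pr[\Maj(\ell)(x)\ne a]\le F/4+e_i .
\end{equation}

The \emph{target} of a tree node is the first leaf below it that matches $i$, or $\bot$ if there is none. We claim that the labeling at each node differs from its target on at most $|D_i|/100$ vertices of $C_i$ in expectation. At a leaf this follows from Lemma~\ref{lem:cert}. At an inner node, $\ell'$ returns the target whenever both children return theirs. So it has $F\le|D_i|/50$, and~\eqref{eq:contract} proves the claim. Applying~\eqref{eq:contract} to the remaining steps finishes the proof.
\end{proof}

\paragraph{Progress in one round.}
\begin{lemma}\label{lem:round}
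Let $n'$ be the total size of the healthy cores that are not found at the start of a round. With high probability, those not found at its end have total size at most $(|B|+n')/4$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:merge}, the initial weight of $D_i$ is at most $\sigma|D_i|$ if $i$ is found, and at least $(1-\sigma)|D_i|$ if not. We have $\sum_i|D_i|\mu_i\mu_i^\top\preceq\Psi^\top\Psi\preceq I$. Together with~\eqref{eq:noise}, this shows that the cores found before the round contribute at most $4\sigma I$ to $\Sigma$ at all times.

Let $U_s$ be the projection in step $s$, and let $r_s$ be its rank. This step removes weight at least $\frac n{K^3}(\beta-5\sigma)r_s$ from $B$ and the other cores. Hence
\begin{equation}\label{eq:ranks}
\frac n{K^3}\sum_sr_s\le\frac2\beta(|B|+n').
\end{equation}
Put $N_{s,i}=\sum_{x\in D_i}\|U_s(\psi(x)-\mu_i)\|^2$. By~\eqref{eq:noise}, $\sum_iN_{s,i}\le\sigma r_s$.

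Fix an $i$ that is not found initially. Call it \emph{intact} while $w(D_i)\ge(1-\beta)|D_i|$. Suppose that it is intact at the start of step $s$, and write
\[
|D_i|\mu_i=\Psi^\top(w\one_{D_i})+\Psi^\top((1-w)\one_{D_i}).
\]
The second vector has squared norm at most $\beta|D_i|$. For a unit vector $y$ with $U_sy=0$ we have $y^\top\Sigma y\le2\beta$. So by Cauchy--Schwarz, the component of the first vector in the kernel of $U_s$ has squared norm at most $2\beta|D_i|$. Therefore
\begin{equation}\label{eq:intact}
\|(I-U_s)\mu_i\|^2\le9\beta/|D_i| .
\end{equation}
If also $N_{s,i}\le\beta$, then at least half of the vertices $x\in D_i$ satisfy $\|U_s\psi(x)-\mu_i\|^2\le11\beta/|D_i|$. With high probability one of them is sampled, and then $i$ is found by Lemma~\ref{lem:cert}.

So if $i$ is not found during the round, then $N_{s,i}>\beta$ in every step that starts with $i$ intact. Such a step removes from $D_i$ a weight of at most
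\[
\frac n{K^3}\bigl(|D_i|\|U_s\mu_i\|^2+N_{s,i}\bigr)\le\frac n{K^3}\cdot\frac{2N_{s,i}}\beta .
\]
When the round ends we have $U=0$, so $i$ is no longer intact by~\eqref{eq:signal} and~\eqref{eq:intact}. These steps thus remove at least $\beta|D_i|/2$. Summing over such $i$ and using~\eqref{eq:ranks}, their cores have total size at most $8\sigma\beta^{-3}(|B|+n')=8\beta(|B|+n')$.
\end{proof}

\paragraph{The correctness of the oracle.}
\begin{proof}[Proof of Theorem~\ref{thm:oracle}]
By Lemma~\ref{lem:round}, the healthy cores that are never found have total size at most $|B|/3+\gamma n/4$. With high probability, for all $x$ and all labels $a$, we have $\ell_0(x)=a$ if $\Pr[\ell(x)=a]\ge2/3$, and $\ell_0(x)\ne a$ if this probability is at most $1/3$. By Lemma~\ref{lem:merge}, for each found $i$,
\begin{equation}\label{eq:neg}
|\{x\in C_i:\ell_0(x)\ne a_i\}|\le4e_i+3\xi|C_i|\le3\sigma|D_i| .
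\end{equation}
In particular, $a_i$ is not discarded for being small. Let $M$ be the set of all vertices other than those $x\in C_i$ with $i$ found and $\ell_0(x)=a_i$. By~\eqref{eq:B} and~\eqref{eq:neg}, $|M|=O(\EE)$.

There are at most $k$ labels of the form $a_i$. So each one that is not kept can be paired with a distinct kept label that is not of this form. The class of the latter lies in $M$ and is smaller by at most $2\xi n$. Thus the classes $a_i$ that are not kept have total size at most $|M|+2k\xi n$. The error is therefore $O(\EE)$, which proves Items~1 and~2.

In Item~3 we have $D_i=C_i$, and $v(V)\le p\xi n$ by (E4). So every nonempty cluster is healthy, $B=\emptyset$, and every nonempty cluster is found. In view of~\eqref{eq:neg}, it remains to bound the false positives of each label $a\ne\bot$. Let $C=C_i$ if $a=a_i$, and $C=\emptyset$ if there is no such $i$.

Consider the labeling $\ell$ before one of the last $\lceil\log_4(1/\xi)\rceil$ applications of $\Maj$. Put $f(x)=\one_{V\setminus C}(x)\Pr[\ell(x)=a]$, $F=f(V)$ and $h=\PP^rf$. For each cluster $C_j\ne C$, Lemma~\ref{lem:merge} and~\eqref{eq:walk} give $h(C_j)\le|C_j|/100+r\lambda|C_j|/2\le|C_j|/50$. Hence $\sum_{x\notin C}h(x)^2\le F/50+F/48$ by~\eqref{eq:walk} and~\eqref{eq:cheeger}. As before, $\Pr[\Maj(\ell)(x)=a]\le6h(x)^2+6\PP^r(x,C)$. So the next value of $F$ is at most $F/4+3r\phi_G(C)|C|$.

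It follows that $\ell_0$ gives the label $a$ to at most $12r\pout|C|+3\xi n$ vertices outside $C$. Thus the kept labels are exactly the $a_i$. Item~3 follows, since $\xi n\le\eps|C_i|$ for nonempty $C_i$.

\emph{Running time.} Each step of a round removes weight $\Omega(n/K^3)$, so there are $\poly(K)$ steps and $N=|\mathcal T|\le\poly(K)$. Each value $T(x)$ is computed from $\psi(x)$ in time $\poly(K)$. One call to $\textsc{Merge}(\mathcal T)$ evaluates at most $6^{\lceil\log_2N\rceil}3^{\lceil\log_4(1/\xi)\rceil}=\poly(K)$ leaves. Preprocessing and queries therefore take time $\sqrt n\,\poly(K)$, as claimed.
\end{proof}

\section{The Local Reconstruction Algorithm}\label{sec:rec}
We keep the notation of Section~\ref{sec:oracle} and treat $d$ as a constant.

\paragraph{Expanders on implicit sets.}
For every $m$ there is a graph on $[m]$ of maximum degree at most $16$ in which each set $S$ with $|S|\le m/2$ has $\Omega(|S|)$ outgoing edges, and neighbors can be listed in time $\poly(\log m)$; see~\cite[Lemma~6]{KPS13}, based on~\cite{GG81}. We need such a graph on a set that is given only by membership queries.

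\begin{lemma}\label{lem:exp}
Let $Z\subseteq V$ with $|Z|\ge\gamma^2n$. With high probability, $\poly(\log n/\gamma)$ membership queries per vertex give access to a graph on $Z$ of maximum degree at most $32$ in which each $S\subseteq Z$ has $\Omega(\min\{|S|,|Z\setminus S|\})$ outgoing edges.
\end{lemma}
\begin{proof}
Arrange $V$, padded with dummy elements, in an array with $\lceil\log^2n/\gamma^2\rceil$ rows and $m$ columns. Shift each row cyclically by an independent random amount. Let $z_j$ be the number of elements of $Z$ in column $j$. By the Chernoff bound, $z_j=(1\pm0.1)|Z|/m$ for all $j$. So $s=\lceil1.3z_1\rceil$ lies in $[z_j,2z_j]$ for all $j$.

Take the explicit expander on $[m]\times[s]$, and map $(j,i)$ to element number $i\bmod z_j$ of $Z$ in column $j$. Each element of $Z$ has one or two preimages. The image graph, without loops and repeated edges, has the stated properties. The neighbors of a vertex are found by scanning $O(1)$ columns.
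\end{proof}

\algbox{\textbf{Local reconstruction}}{
\begin{enumerate}
\item Run \textsc{LearnClusters}. Merge the outliers, and all classes of estimated size below $2\gamma n$, into the class of largest estimated size. (If there is no class, take $V$.) Call the resulting sets \emph{parts}.
\item For each part $P$, estimate the mean of $\psi$ on $P$ by a vector $\nu_P$, to within $\sqrt{\sigma/n}$. Put $z(x)=\psi(x)-\nu_P$ for $x\in P$, and $w=\textsc{Filter}(\one_V,z,6\sigma)$.
\item Let $X$ be the set of vertices $x$ such that $w(x)<1/2$, or $v(x)>\sigma p$, or $x$ has a neighbor in another part.
\item For each part $P$, compute estimates $\hat N\in[|P|/2,|P|]$ and $\hat x\in|X\cap P|+[\gamma^2n,3\gamma^2n]$. Let $R_P$ contain each vertex of $P$ independently with probability $\rho=\min\{1,1000\hat x/\hat N\}$.
\item Form $G'$ from $G$ by deleting all edges between different parts and adding, for each $P$, the expander of Lemma~\ref{lem:exp} on $Z_P=(X\cap P)\cup R_P$.
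\end{enumerate}}

\subsection{Analysis of the Local Reconstruction Algorithm}
There are at most $k$ parts, each of size at least $\gamma n$, and the partition into parts still has error $O(\EE)$. With high probability $\gamma^2n\le|Z_P|=O(\hat x)$. The degree bound and the running time are immediate.

\begin{lemma}\label{lem:X}
We have $|X|=O(\EE)$. With $q=p/(4C_0)$, every part $P$ and every $S\subseteq P$ with $|S|\le|P|/2$ satisfy
\begin{equation}\label{eq:cert}
|E(S,P\setminus S)|+|S\cap X|\ge q|S| .
\end{equation}
\end{lemma}
\begin{proof}
Pair the parts with the clusters so that the error is $O(\EE)$. Let $A$ be the union of the sets $P\cap D_i$ over the pairs $(P,C_i)$ such that $i$ is healthy and $|P\setminus D_i|\le\sigma|P|$. By~\eqref{eq:B} and Markov's inequality, $|V\setminus A|=O(\EE)$.

Let $f=\Psi y$ for a unit vector $y$, and consider one of these pairs. Let $b$, $b'$ and $\bar f$ be the means of $f$ on $P\cap D_i$, $P\setminus D_i$ and $P$, and let $\alpha=|P\setminus D_i|/|P|\le\sigma$. Then
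\[
|P\cap D_i|(b-\bar f)^2=\alpha\cdot|P|\alpha(1-\alpha)(b-b')^2\le\sigma\sum_{x\in P}f(x)^2 .
\]
Summed over the pairs, this is at most $\sigma$. The sum of $(f(x)-b)^2$ over $A$ is also at most $\sigma$, by~\eqref{eq:noise}. Allowing for the error in $\nu_P$, we get $\sum_{x\in A}z(x)z(x)^\top\preceq6\sigma I$. By Lemma~\ref{lem:filter}, $O(\EE)$ vertices have $w(x)<1/2$. By (E4), $O(\EE)$ vertices have $v(x)>\sigma p$. An edge between parts either joins two clusters or touches a misclassified vertex, so there are $O(\EE)$ such edges. Hence $|X|=O(\EE)$.

Now let $S_0=S\setminus X$. We have $\sum_{x\notin X}z(x)z(x)^\top\preceq60\sigma I$ and $\|\nu_P\|\le(1+\sqrt\sigma)/\sqrt{|P|}$. Therefore
\[
\|\Psi^\top\one_{S_0}\|\le\sqrt{60\sigma|S_0|}+|S_0|\,\|\nu_P\|\le\tfrac34\sqrt{|S_0|}.
\]
Applying (E3) to $\one_{S_0}$ gives
\[
\tfrac7{16}|S_0|\le(\xi+C_0\sigma)|S_0|+\frac{C_0}{2dp}|E(S_0,V\setminus S_0)| ,
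\]
so $|E(S_0,V\setminus S_0)|\ge2qd|S_0|$. Every edge leaving $S_0$ ends in $P\setminus S$ or in $S\cap X$. So the left side of~\eqref{eq:cert} is at least $2q|S_0|$. It is also at least $2q|S\cap X|$, and~\eqref{eq:cert} follows.
\end{proof}

The number of edited edges is thus $O(|X|+k\gamma^2n)=O(\EE)$. The next lemma completes the proof of Theorem~\ref{thm:rec}.

\begin{lemma}
With high probability, $\phi(G'[P])=\Omega(q)$ for every part $P$.
\end{lemma}
\begin{proof}
Write $R=R_P$, $Z=Z_P$ and $b=\lceil1/q\rceil$. The assumption $\eps\phi/k\ge n^{-1/10}$ gives $\gamma^2n\ge n^{4/5}$ and $b=O(n^{1/5}\log n)$.

Before choosing $R$, divide $P$ into connected \emph{pieces}. A component of $G[P]$ with fewer than $b$ vertices is a piece, and it meets $X$ by~\eqref{eq:cert}. Every other component is cut along a spanning tree into pieces of size between $b$ and $db$.

For each piece $A$, consider the \emph{excess} $(|R\cap A|-\rho|A|-25)_+$. Since $(y-25)_+\le y^2/100$, its mean is at most $\rho|A|/100$. The excesses are independent and bounded by $db$, and $\rho|P|\ge\gamma^2n$. So with high probability their sum is at most $0.02\rho|P|$, and also $|R|\ge0.99\rho|P|$.

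Let $S\subseteq P$ with $|S|\le|P|/2$. If $|Z\setminus S|\ge|Z|/10$, then $\Omega(|S\cap X|)$ edges of the added expander leave $S$, and~\eqref{eq:cert} gives the claim. Otherwise $\rho<1$, so $\rho|P|\ge1000\hat x$, and it follows that $|S\cap R|\ge0.8\rho|P|$. We show that in this case $|E(S,P\setminus S)|\ge q|S|/(20d)$.

Suppose not. Then $|S|\le2\hat x/q$ by~\eqref{eq:cert}. Let $S^+$ be the union of the pieces that meet $S$. Each such piece either lies in $S$ or contains an edge of $E(S,P\setminus S)$. Hence $|S^+|\le1.1|S|\le0.55|P|$. The number of pieces in $S^+$ is at most $q|S^+|+|X\cap P|\le4\hat x$. Therefore
\[
|S\cap R|\le0.55\rho|P|+25\cdot4\hat x+0.02\rho|P|<0.8\rho|P|,
\]
a contradiction.
\end{proof}

\section{A Spectral Embedding Robust to Noise: Proof of Theorem~\ref{thm:embed}}\label{sec:embed}
For a sufficiently large constant $C$, put
\[
t=\Bigl\lceil\frac{40\ln n}{\phi^2}+\frac Cp\ln\frac{d\ln n}{p\xi}\Bigr\rceil,\qquad K=e^{pt},\qquad\kappa=K^{-1/100}.
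\]
Then $K$ has the stated size, and $1/\kappa$ exceeds any prescribed power of $dt\ln n/(p\xi)$. Let $D=\bigcup_iD_i=V\setminus B_0$.

\subsection{Trapped Walks}
For each vertex $x$, the tape fixes $O(\sqrt n\log(nK))$ walks of length $t$ from $x$. Let $\Pk(x)$ be the set of vertices at which at least a $K/\sqrt n$ fraction of them end. Then $|\Pk(x)|\le\sqrt n/K$. With high probability, $\PP^t(x,z)\le2K/\sqrt n$ for all $x$ and all $z\notin\Pk(x)$.

Let $a$ be a function from $t$-step walks to $[0,1]$. Take independent $t$-step walks $\omega$ from $x$ and $\omega'$ from $y$. They \emph{collide} if they end at the same vertex and this vertex is not in $\Pk(x)\cup\Pk(y)$. Define
\[
\rcp_a(x,y)=\mathbb E\bigl[a(\omega)a(\omega')\one\{\omega,\omega'\text{ collide}\}\bigr],
\]
and write $\rcp$ when $a\equiv1$. Note that $\rcp(x,y)\le\PP^{2t}(x,y)$.

To estimate $\rcp_a(x,y)$, run $N=\lceil K^5\sqrt n\rceil$ walks from each of $x$ and $y$, and average over the $N^2$ pairs. Two terms of the average are independent unless they share a walk. So the variance is at most
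\begin{equation}\label{eq:var}
\frac{\rcp(x,y)}{N^2}+\frac2N\cdot\frac{2K}{\sqrt n}\,\rcp(x,y)\le\frac{5\,\rcp(x,y)}{K^4n}.
\end{equation}
For $a\equiv1$ the estimate is computed by sorting the endpoints.

Call the unordered pair $\{x,y\}$, possibly with $x=y$, \emph{dense} if the median of $\Theta(\log(nK))$ estimates of $\rcp(x,y)$ is at least $K/n$. These estimates are fixed by the tape. By~\eqref{eq:var}, with high probability all dense pairs have $\rcp\ge K/(2n)$ and all other pairs have $\rcp\le2K/n$. In particular, each vertex lies in at most $2n/K$ dense pairs. From now on the peaks and the dense pairs are fixed.

\begin{definition}
A walk $x_0,\dots,x_{2t}$ is \emph{trapped} if $x_t\in\Pk(x_0)\cup\Pk(x_{2t})$ or $\{x_0,x_{2t}\}$ is dense.
\end{definition}
This property is invariant under reversal, and it can be decided in time $\sqrt n\,\poly(K)$.

\begin{lemma}\label{lem:trapped}
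For a $2t$-step walk from a uniformly random vertex, the probability that it is trapped while fewer than $t/2$ of $x_1,\dots,x_{2t-1}$ lie in $B_0$ is at most $18t/\sqrt{\xi K}$.
\end{lemma}
\begin{proof}
For $x,y\in D$, let $\PP'(x,y)$ be the probability that the walk from $x$ next visits $D$ at $y$. This matrix is stochastic, it is symmetric by reversal, and it dominates $\PP$ entrywise on $D\times D$. So it is lazy, which gives $0\preceq\PP'\preceq I$, and its Dirichlet form is at least the middle term of~\eqref{eq:cheeger}. For $f\ge0$ with $f(D)\le1$, it follows that
\[
\|\PP'f\|^2\le f^\top\PP'f\le(1-g)\|f\|^2+g\sum_i\frac{f(D_i)^2}{|D_i|}\le(1-g)\|f\|^2+\frac g{\xi n}.
\]
Fix a starting vertex and let $j=\lceil t/2\rceil$. The sub-probability vector $f_j$ of the position at the $j$-th visit to $D$ satisfies $\|f_j\|^2\le(1-g)^{j-1}+1/(\xi n)\le2/(\xi n)$.

Let $\tau\le s\le2t$. On the event that the $j$-th visit occurs at time $\tau$, the law of $x_s$ is $\PP^{s-\tau}f'$ for some $0\le f'\le f_j$. Its norm is at most $\|f_j\|$. Sum over $\tau$ and apply Cauchy--Schwarz. For any set $S$ with $|S|\le2n/K$, we get
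\[
\Pr[x_s\in S\text{ and at least $j$ of }x_0,\dots,x_s\text{ lie in }D]\le(2t+1)\sqrt{\frac2{\xi n}\cdot\frac{2n}K}\le\frac{6t}{\sqrt{\xi K}} .
\]
In the event of the lemma, each half of the walk visits $D$ at least $j$ times. Apply the bound with $s=t$ and $S=\Pk(x_0)$, then with $s=2t$ and $S$ the set of dense partners of $x_0$. Finally apply the first of these to the reversed walk, which has the same law.
\end{proof}

\subsection{Hitting the Trapped Walks}
For a potential $v$ and a walk $\omega=(x_0,\dots,x_s)$, let
\[
a_v(\omega)=\prod_{i=1}^s\sqrt{(1-v(x_{i-1}))(1-v(x_i))}.
\]

\begin{lemma}\label{lem:hit}
With high probability we can give access, in time $\sqrt n\,\poly(K)$, to a potential $v$ that satisfies \textup{(E4)} and has the following property. For every $x$, the $2t$-step walk $\omega$ from $x$ satisfies $\mathbb E[a_v(\omega)\one\{\omega\text{ is trapped}\}]\le3\kappa$.
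\end{lemma}
\begin{proof}
\emph{Tokens.} Let $J=\lceil K\rceil$, and call the elements of $V\times[J]$ \emph{tokens}. To \emph{mark} a walk, select each time $i\in\{1,\dots,2t-1\}$ independently with probability $p$. For each selected $i$, give the walk the token $(x_i,j_i)$, where $j_i\in[J]$ is uniformly random. A marked walk is \emph{active} if it is trapped and has a token. It is \emph{wasteful} if it is active and less than a $1/16$ fraction of its distinct tokens lie in $B_0\times[J]$.

Suppose that at least $t/2$ of $x_1,\dots,x_{2t-1}$ lie in $B_0$. By the Chernoff bound, at least $pt/4$ of these times are selected, except with probability $e^{-pt/16}$. At most $4pt$ times are selected in all, except with probability $e^{-2pt/3}$. The tokens are distinct, except with probability $4t^2/J$. Together with Lemma~\ref{lem:trapped}, this shows that a marked walk from a uniform vertex is wasteful with probability at most $\kappa^5$.

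\emph{A sample of walks that can be traced backwards.} Consider the states $(x,i)\in V\times\mathbb Z_{2d}$. Let $\mathrm{rot}(x,i)=(y,i')$ if $y$ is the $i$-th neighbor of $x$ and $x$ is the $i'$-th neighbor of $y$. Let $\mathrm{rot}(x,i)=(x,i)$ if $x$ has no $i$-th neighbor.

A \emph{batch} has independent uniform shifts $s_{\tau,x}\in\mathbb Z_{2d}$ for $\tau\in[2t]$ and $x\in V$. It starts one walk in each state, and step $\tau$ applies the bijection $(x,i)\mapsto\mathrm{rot}(x,i+s_{\tau,x})$. Each of these $2dn$ walks is distributed as a lazy walk. At any time exactly $2d$ of them are at each vertex, and they can be traced forwards and backwards locally.

Take $M=\lceil2tJ/\kappa^4\rceil$ independent batches, and mark all walks independently. Changing one shift changes at most $2d$ walks, and changing the marks of a walk changes only that walk. Fix any property of marked walks. By McDiarmid's inequality, the fraction of sampled walks that have it deviates from its mean by $\alpha$ or more with probability at most
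\[
2\exp\Bigl(-\frac{2(2dnM\alpha)^2}{8td^2nM+2dnM}\Bigr)\le2\exp\Bigl(-\frac{1.6\,nJ\alpha^2}{\kappa^4}\Bigr).
\]
We use this once with $\alpha=\kappa^5$, and once with $\alpha=\kappa^2$ and a union bound over all $2^{nJ}$ sets of tokens. With high probability:
\begin{enumerate}[label=(\roman*)]
\item at most a $2\kappa^5$ fraction of the sampled walks is wasteful;
\item if a set of tokens meets every active sampled walk, then a fresh marked walk from a uniform vertex is active and avoids this set with probability at most $\kappa^2$.
\end{enumerate}

\emph{The matching.} Join two sampled walks if both are active and they share a token. This graph has maximum degree $\Delta\le8dMt^2=\poly(K)$, and the neighbors of a walk can be listed in time $\sqrt n\,\poly(K)$. Consider its greedy maximal independent set under a random order. Membership is decided by recursing on the earlier neighbors, in order, until one of them is found to be a member. Yoshida, Yamamoto and Ito~\cite{YYI12} proved that, for a uniformly random order and starting node, the expected number of calls is at most $1+\Delta$.

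We stop the recursion after $8(1+\Delta)/\kappa^5$ calls, in which case the starting walk \emph{overflows}. By Markov's inequality, for at least half of the orders at most a $\kappa^5/4$ fraction of the walks overflows. In preprocessing we try $O(\log(nK))$ orders and choose, by sampling, one for which this fraction is at most $\kappa^5$.

A token is \emph{blocked} if it belongs to an active sampled walk that is in the independent set or overflows. Let $w(x)$ be the fraction of the $J$ tokens of $x$ that are blocked. It is computed by examining the $O(dMt)$ sampled walks through $x$.

The walks in the independent set have disjoint sets of tokens. So the active ones that are not wasteful block at most $16J|B_0|$ tokens. The wasteful and overflowing walks block at most $2t\cdot3\kappa^5\cdot2dnM$ tokens. Hence
\begin{equation}\label{eq:w}
w(V)\le16|B_0|+O(dt^2\kappa)\,n .
\end{equation}

\emph{The potential.} Given a walk, its marks avoid the blocked tokens with probability $\prod_{i=1}^{2t-1}(1-pw(x_i))$. For the walk from $x$, put
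\[
\eta(x)=\mathbb E\Bigl[\one\{\text{trapped}\}\prod_{i=1}^{2t-1}(1-pw(x_i))\Bigr].
\]
By maximality, every active sampled walk has a blocked token. So (ii) gives $\eta(V)/n\le\kappa^2+(1-p)^{2t-1}\le2\kappa^2$.

Estimate each $\eta(x)$ to within $\kappa$, using $\poly(K)$ walks fixed by the tape. Let $Z$ be the set of vertices whose estimate is at least $2\kappa$. Then $|Z|\le2\kappa n$, and $\eta\le3\kappa$ outside $Z$. Set $v=1$ on $Z$ and $v=pw$ elsewhere. Then~\eqref{eq:w} gives (E4). The expectation in the lemma is $0$ for $x\in Z$, and at most $\eta(x)\le3\kappa$ for $x\notin Z$.
\end{proof}

\subsection{From the Killed Walk to the Embedding}
Let $\Lambda=I-\diag(v)$ and $\QQ=\Lambda^{1/2}\PP\Lambda^{1/2}$, so that $0\preceq\QQ\preceq I$. For $h=\Lambda^{1/2}f$ we have $f^\top(I-\QQ)f=f^\top\diag(v)f+h^\top\LL h$ and $\|f-h\|^2\le f^\top\diag(v)f$. Since $0\preceq\LL\preceq I$, the triangle inequality gives
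\begin{equation}\label{eq:energy}
\LL\preceq2(I-\QQ),\qquad I-\QQ\preceq3(\LL+\diag(v)).
\end{equation}

\begin{lemma}\label{lem:kernel}
With high probability we can give access, in time $\sqrt n\,\poly(K)$ per entry, to a symmetric matrix $\hat A$ with entries in $[0,2K/n]$ and $\|\hat A-\QQ^{2t}\|\le4\kappa$.
\end{lemma}
\begin{proof}
The entry $\QQ^{2t}(x,y)$ is the sum of $\Pr[\omega]a_v(\omega)$ over the $2t$-step walks $\omega$ from $x$ to $y$. Write $\QQ^{2t}=A+H$, where $H$ collects the trapped walks. The matrix $H$ is symmetric and nonnegative, and its row sums are at most $3\kappa$ by Lemma~\ref{lem:hit}. So $\|H\|\le3\kappa$.

For a dense pair $A(x,y)=0$, and we set $\hat A(x,y)=0$. For any other pair $A(x,y)=\rcp_{a_v}(x,y)\le2K/n$, and we use the collision estimator, \emph{evaluating $a_v$ only on the walks that collide}. The expected number of colliding pairs is at most $2KN^2/n\le8K^{11}$. If there are more than $K^{12}$, the trial returns $0$. So a trial takes time $\sqrt n\,\poly(K)$.

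By~\eqref{eq:var} and Markov's inequality, a trial is within $1/(Kn)$ of $A(x,y)$ with probability $1-O(1/K)$. Let $\hat A(x,y)=\hat A(y,x)$ be the median of $\Theta(\log(nK))$ trials, clipped to $[0,2K/n]$. Then $\|\hat A-A\|\le1/K$ with high probability.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:embed}]
Sample $m=\poly(K)$ uniform vertices $y_1,\dots,y_m$, and let $Y(x,j)=\sqrt{n/m}\,\hat A(x,y_j)$. By Hoeffding's inequality, every entry of $YY^\top$ is within $\kappa/n$ of the corresponding entry of $\hat A^2$. With $\zeta=10\kappa$, Lemma~\ref{lem:kernel} then gives $\|YY^\top-\QQ^{4t}\|\le\zeta$. By sampling rows, compute $\Gamma$ with $\|\Gamma-Y^\top Y\|\le\zeta$. Let $\tau=\sqrt\kappa$ and
\[
\Psi=Y\bigl(\Gamma+(\tau+\zeta)I\bigr)^{-1/2}.
\]
A row of $\Psi$ is computed from $m$ entries of $\hat A$, and its squared norm is at most $4K^2/(\tau n)\le K^3/n$.

We have $Y^\top Y+\tau I\preceq\Gamma+(\tau+\zeta)I\preceq Y^\top Y+(\tau+2\zeta)I$. Put $W=\QQ^{4t}+(\tau+\zeta)I$. The identity $Y(Y^\top Y+aI)^{-1}Y^\top=I-a(YY^\top+aI)^{-1}$ and the monotonicity of the inverse give
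\[
I-(\tau+2\zeta)W^{-1}\preceq\Psi\Psi^\top\preceq I-\tau W^{-1}.
\]
This proves (E1). It also shows that $\Psi\Psi^\top$ is within $\zeta/\tau=10\sqrt\kappa$ of
\[
F=I-(\tau+\zeta)W^{-1}=\chi(I-\QQ),\qquad\text{where}\quad\chi(\mu)=\frac{(1-\mu)^{4t}}{(1-\mu)^{4t}+\tau+\zeta}.
\]

For $\mu\ge p$ we have $\chi(\mu)\le K^{-4}/\tau\le p$. So $\mu\chi(\mu)\le p$ on $[0,1]$. By~\eqref{eq:energy},
\[
\|\Psi^\top\LL\Psi\|=\|\LL^{1/2}\Psi\Psi^\top\LL^{1/2}\|\le\|F^{1/2}\LL F^{1/2}\|+10\sqrt\kappa\le2p+10\sqrt\kappa\le3p,
\]
which is (E2).

For $\mu\le p/3200$ we have $(1-\mu)^{4t}\ge e^{-8\mu t}\ge\kappa^{1/4}$. So $1-\chi(\mu)\le2\kappa^{1/4}+3200\mu/p$ on $[0,1]$. With~\eqref{eq:energy} and $2\kappa^{1/4}+10\sqrt\kappa\le\xi$, this gives (E3). Finally, (E4) is part of Lemma~\ref{lem:hit}.
\end{proof}

\section{Conclusions}\label{sec:concl}
We have shown that robust clustering oracles and local reconstructors need no logarithmic gap in conductance, and that the error need not depend on the number of clusters.

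Some questions remain. We reach the optimal error $O((\eps+\pout)/\phi)\,n$ only with an overhead that is exponential in $k/\eps^3$. With polynomial overhead, our second term is $\pout/\phi^2$. Like the known testers, we lose a square in the conductance through Cheeger's inequality. We also use a long random tape, and the constants in our exponents are large. It would be interesting to combine robustness with the short seeds of~\cite{GKLMS21} and the query time of~\cite{KKW26}.

\appendix
\section{Proof of Theorem~\ref{thm:optimal}}\label{sec:optimal}
\paragraph{The upper bound.}
Take the labeling $\ell_0$ of Section~\ref{sec:oracle}, and replace the labels discarded as small by $\bot$. Then $O(1/\gamma)$ values remain. Let $\mathcal S$ be the simplex of distributions on these values, and let $f_0(x)$ be the point mass at $\ell_0(x)$. For $f:V\to\mathcal S$ define the convex function
\[
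\Phi(f)=\frac1d\sum_{xy\in E}\|f(x)-f(y)\|_1+\frac\phi8\sum_x\|f(x)-f_0(x)\|_1 .
\]
Its domain has diameter $O(\sqrt n)$, and its subgradients have norm $O(\sqrt{n/\gamma})$. So $s=O(k/\eps^3)$ steps of projected subgradient descent from $f_0$, with averaging, give an $f$ with $\Phi(f)\le\min\Phi+\eps n$. In each step a vertex uses only its own data and that of its neighbors. Hence $f(x)$ can be computed from $d^{O(s)}$ values of $\ell_0$.

Let $i$ range over the found clusters, and let $B'=V\setminus\bigcup_iD_i$. By~\eqref{eq:B} and Lemma~\ref{lem:round}, $|B'|=O(\eps n/\phi)$. Let $b_i$ be the point mass at $a_i$. Let $f^*$ equal $b_i$ on $C_i$, and the point mass at $\bot$ elsewhere. The first term of $\Phi(f^*)$ is at most $\pout n$.

Let $m_i$ be the coordinatewise median of $f$ on $D_i$, and put
\[
V_i=\sum_{x\in D_i}\|f(x)-m_i\|_1,\qquad M_i=|D_i|\,\|m_i-b_i\|_1 .
\]
Integrating the expansion of $D_i$ over the level sets of each coordinate shows that its edges contribute at least $\phi V_i/2$ to $\Phi(f)$. By~\eqref{eq:neg}, $f_0=b_i$ on at least $0.9|D_i|$ vertices of $D_i$. So the triangle inequality gives
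\[
\sum_{x\in D_i}\bigl(\|f(x)-f_0(x)\|_1-\|b_i-f_0(x)\|_1\bigr)\ge0.8M_i-V_i .
\]
Therefore
\[
\eps n\ge\Phi(f)-\Phi(f^*)\ge\frac\phi{10}\sum_i(V_i+M_i)-\frac\phi4|B'|-\pout n .
\]
Label each $x$ by a largest coordinate of $f(x)$. A vertex of $D_i$ with a label other than $a_i$ has $\|f(x)-b_i\|_1\ge1$. So there are at most $\sum_i(V_i+M_i)=O((\eps+\pout)n/\phi)$ such vertices. Finally keep the $k$ largest classes. As in the proof of Theorem~\ref{thm:oracle}, this costs a constant factor and an additive $O(k\xi n)$. \qed

\paragraph{The lower bound.}
Split $V$ into a set $S$ of size $s=\lfloor\max\{\eps,\pout\}n/(10\phi)\rfloor$ and two sets $A_1,A_2$ of nearly equal sizes. On each of the three sets place a graph of degree at most $d-2$ in which every subset $T$ of at most half the size has at least $|T|$ outgoing edges. Let $M_j$ be a matching of $m=\lceil2\phi ds\rceil\le s$ edges between $S$ and $A_j$.

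With $M_j$ present, $A_j\cup S$ has inner conductance at least $\phi$. To see this, take a cut and let $T$ be a side that contains at most half of $A_j$. If $T$ contains at most half of $S$, then at least $|T|$ edges are cut. Otherwise let $y=|T\cap A_j|+|S\setminus T|$. At least $y$ expander edges and at least $m-y$ matching edges are cut, for a total of at least $\max\{y,m\}\ge\phi d|T|$.

If $\eps\ge\pout$, let $G$ contain neither matching, so that adding one of them takes at most $\eps dn$ edits. Otherwise let $G$ contain both, so that the clusterings below have outer conductance at most $\pout$. In either case $G$ is an $\eps$-perturbation of a $(2,\phi,\pout)$-clusterable graph with respect to both $(A_1\cup S,A_2)$ and $(A_1,A_2\cup S)$. These two clusterings are at distance $2s$, so every output has error at least $s$ against one of them. \qed

\end{document}
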